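# The Enveloping Algebra of the Witt Algebra Is Not Coherent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the enveloping algebras of the Witt and Virasoro algebras are not coherent, answering a question of Sierra and Timmins. More generally, every infinite-dimensional Lie algebra of vector fields on an algebraic curve has, for each $n$, a module that is of type $FP_n$ but not of type $FP_{n+1}$.

## 1. Introduction

Sierra and Walton [16] proved that the enveloping algebra of the Witt algebra is not Noetherian. Buzaglo and Ingalls [5] extended this to all infinite-dimensional Lie algebras of vector fields on affine curves. A non-Noetherian ring may still be *coherent*, meaning that its finitely generated left ideals are finitely presented. Abelian and free Lie algebras, for example, have coherent enveloping algebras. Sierra and Timmins [15] studied coherence for the graded simple Lie algebras of polynomial growth and left two cases open, the Witt algebra and the one-sided Witt algebra. We show that coherence fails in both.

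We begin with the notions we shall use. The ground field is $\mathbb C$ and modules are left modules. Since $U(\mathfrak g)$ has an anti-automorphism, the choice of side does not affect coherence.

A module is *of type $FP_n$* if it has a free resolution whose terms of degree $0,\dots,n$ are finitely generated. A ring is *$n$-coherent* if every module of type $FP_n$ is of type $FP_{n+1}$. Thus $0$-coherent means Noetherian and $1$-coherent means coherent. The following facts are standard (cf. [2]).

* (F1) If $0\to M'\to P\to M\to0$ is exact and $P$ is free of finite rank, then $M$ is of type $FP_{n+1}$ if and only if $M'$ is of type $FP_n$.
* (F2) If $M'\subset M$ and $M/M'$ is of type $FP_m$ for all $m$, then $M$ is of type $FP_n$ if and only if $M'$ is.
* (F3) If a $U(\mathfrak g)$-module $M$ is of type $FP_n$, then $\operatorname{Tor}_q^{U(\mathfrak g)}(\mathbb C,M)$ is finite-dimensional for $q\le n$. The converse holds if $\mathfrak g$ is positively graded and $M$ is graded and bounded below.

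**Lemma 1.1.** *Let $\mathfrak h\subset\mathfrak g$ be Lie algebras. An $\mathfrak h$-module $M$ is of type $FP_n$ if and only if $U(\mathfrak g)\otimes_{U(\mathfrak h)}M$ is. In particular, if $U(\mathfrak g)$ is $n$-coherent, so is $U(\mathfrak h)$.*

*Proof.* The algebra $U(\mathfrak g)$ is a free right $U(\mathfrak h)$-module. So induction is exact, takes free modules to free modules, and both preserves and reflects finite generation. Now use (F1) and induction on $n$. $\square$

Let $\mathfrak k$ be a Lie algebra over a commutative algebra $A$, free as an $A$-module, and let $\chi:\mathfrak k\to A$ be a character. For $\omega=\xi_1\wedge\dots\wedge\xi_q$, write $\omega_i$ and $\omega_{ij}$ for $\omega$ with the indicated factors omitted. Put
$$b\omega=\sum_i(-1)^i\chi(\xi_i)\,\omega_i+\sum_{i<j}(-1)^{i+j}[\xi_i,\xi_j]\wedge\omega_{ij}.\tag{1.1}$$
We denote the homology of $(\Lambda_A\mathfrak k,b)$ by $H_q(\mathfrak k,\chi)$, or by $H_q(\mathfrak k)$ if $\chi=0$. The rank one module $A_\chi$ has the standard free resolution $U_A(\mathfrak k)\otimes_A\Lambda_A\mathfrak k$, with differential
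$$d(v\otimes\omega)=\sum_i(-1)^{i+1}v\xi_i\otimes\omega_i+v\otimes b\omega.\tag{1.2}$$
If $\chi$ vanishes on all factors of $\omega$, then (1.1) gives
$$b(\xi\wedge\omega)=-(\operatorname{ad}\xi+\chi(\xi))\,\omega-\xi\wedge b\omega.\tag{1.3}$$

*Example 1.1.* The *Witt algebra* $W=\mathbb C[t,t^{-1}]\partial_t$ has the basis $e_i=t^{i+1}\partial_t$, with $[e_i,e_j]=(j-i)e_{i+j}$. It is graded by $\deg e_i=i$. Let $L_r$ be the span of the $e_i$ with $i\ge r$. Then $W_1=L_{-1}$ is the *one-sided* and $W_+=L_1$ is the *positive* Witt algebra. Both are also subalgebras of the Virasoro algebra $\mathrm{Vir}$.

*Example 1.2.* The conformal module of weight $\Delta\in\mathbb C$, denoted $M^c(0,\Delta)$ in [6], is the space of densities $\mathbb C[t,t^{-1}]dt^{1-\Delta}$. A vector field acts on it by the differential operator
$$\pi_\Delta(f\partial_t)=f\partial_t+(1-\Delta)f'.\tag{1.4}$$
We write $I_\Delta$ for its annihilator in $U(W_+)$.

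The proof of our main result relies on the following theorem of Goncharova (see also [10], Section 2.3).

**Theorem 1.1** [12]. *The space $H_q(L_r)$ is finite-dimensional for all $q\ge0$ and $r\ge1$.*

Our results are as follows.

* The left ideal $I_5\subset U(W_+)$ is finitely generated but not finitely presented. It induces left ideals with the same property in $U(W_1)$, $U(W)$ and $U(\mathrm{Vir})$ (Theorem 4.1).
* If $\mathfrak g$ is any infinite-dimensional Lie algebra of rational vector fields on a curve, then $U(\mathfrak g)$ is not $n$-coherent for any $n$ (Theorem 5.1). The non-Noetherianity theorems of [5] and [16] are the case $n=0$.
* For Lie algebras of formal or meromorphic vector fields in one variable, and for graded simple Lie algebras of polynomial growth, $U(\mathfrak g)$ is coherent only if $\mathfrak g$ is finite-dimensional (Theorem 5.2).
* The Lie algebra attached to a finite conformal algebra has a coherent enveloping algebra exactly when the conformal algebra is nilpotent (Theorem 6.1).

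The computation in Section 2 resembles the method of Cheng, Kac and Wakimoto [6]. They encode a cocycle as a single polynomial, so that the cocycle condition becomes a homogeneous functional equation, and they find solutions that exist only at isolated conformal weights. We use such weights to separate the finiteness conditions. We place a conformal module of weight $\Delta$ at a moving point of the curve and regard the whole family as one module. This module is of type $FP_n$ unless $\Delta$ belongs to a finite set depending on $n$. On the other hand, a polynomial solution of the cocycle equation in $q$ variables prevents it from being of type $FP_q$ when $\Delta=(3q^2\pm q)/2$.

Several ingredients are known. The polynomials of Proposition 2.2 come from the work of Gelfand, Feigin and Fuchs ([10], [11]); we include a direct verification. The exceptional role of the numbers $(3q^2\pm q)/2$ appears in [1], [9] and [12]. The maps $\pi_\Delta$ and their kernels were studied in [7] and [17], and the latter paper uses $I_0=I_1$ to prove non-Noetherianity. The truncation of a resolution in Section 3 is in the spirit of Bieri and Renz [3]. Lemma 5.1 adapts the HNN argument of Bieri and Strebel [4] and of Wasserman [19], and the use of Wronskians in Section 5 is Razmyslov's [14].

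## 2. Homology with coefficients in a 1-dimensional module

We first show that in any bounded range of degrees, homology occurs for only finitely many weights.

**Lemma 2.1.** *If $\mathfrak a\subset W_+$ is a subalgebra of finite codimension, then every $H_q(\mathfrak a)$ is finite-dimensional.*

*Proof.* If $\mathfrak a$ is graded, it contains some $L_r$ as an ideal of finite codimension. The claim then follows from Theorem 1.1 and the Hochschild–Serre spectral sequence.

In general, filter $\mathfrak a$ by degree. The induced filtration of $\Lambda\mathfrak a$ is increasing, exhaustive and bounded below. Hence $\dim H_q(\mathfrak a)\le\dim H_q(\operatorname{gr}\mathfrak a)$, and $\operatorname{gr}\mathfrak a$ is a graded subalgebra of finite codimension. $\square$

Let $\psi$ be a non-zero character of such an algebra $\mathfrak a$. Put $\mathfrak b=\ker\psi$ and choose $\xi\in\mathfrak a$ with $\psi(\xi)=1$. Let $E_n(\mathfrak a,\psi)$ be the set of eigenvalues of $\operatorname{ad}\xi$ on $H_0(\mathfrak b)\oplus\dots\oplus H_n(\mathfrak b)$. By (1.3), the complex $\Lambda\mathfrak a=\Lambda\mathfrak b\oplus(\xi\wedge\Lambda\mathfrak b)$ for the character $-\Delta\psi$ is the cone of the endomorphism $\Delta-\operatorname{ad}\xi$ of $\Lambda\mathfrak b$. Together with Lemma 2.1 for $\mathfrak b$, this proves

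**Proposition 2.1.** *The set $E_n(\mathfrak a,\psi)$ is finite. If $\Delta\notin E_n(\mathfrak a,\psi)$, then $H_q(\mathfrak a,-\Delta\psi)=0$ for all $q\le n$.*

*Example 2.1.* Take $\mathfrak a=(t-1)W_+$ and $\psi(f\partial_t)=f'(1)$. Then $\mathfrak b=hW_1$ with $h=t^2(t-1)^2$, and $H_1(\mathfrak b)=hW_1/h^2W_1$. This space is the sum of two planes, supported at $t=0$ and at $t=1$. The field $\xi=t^2(t-1)\partial_t$ acts nilpotently on the first and has eigenvalues $1,2$ on the second. Hence
$$E_1(\mathfrak a,\psi)=\{0,1,2\}.$$
The weights $1$ and $2$ are those of the central extensions in Proposition 2.1 of [6].

We now construct homology at infinitely many weights. Let $q\ge1$, let $g(z_1,\dots,z_q)$ be a skew-symmetric polynomial, and write
$$z_1\cdots z_q\,g=\sum c(i_1,\dots,i_q)\,z_1^{i_1}\cdots z_q^{i_q}.$$
Define a linear form $\varphi$ on $\Lambda^qL_0$ by
$$\varphi(e_{i_1}\wedge\dots\wedge e_{i_q})=c(i_1,\dots,i_q).$$
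It vanishes on every monomial containing $e_0$.

To express the cocycle condition on $W_+$ in terms of $g$, we use the identity
$$\sum_{i+j=m,\ i,j\ge1}(j-i)y^iz^j=yz\,(z\partial_z-y\partial_y)\,\frac{z^{m-1}-y^{m-1}}{z-y}.$$
Take variables $z_0,\dots,z_q$, and let $g_r$ be $g$ evaluated at all of them except $z_r$. By this identity and (1.1), the generating polynomial of the numbers $\varphi\bigl(b(e_{i_0}\wedge\dots\wedge e_{i_q})\bigr)$, with $i_0,\dots,i_q\ge1$, is
$$z_0\cdots z_q\sum_{r<s}(z_s\partial_s-z_r\partial_r)\,\frac{(-1)^rg_r+(-1)^sg_s}{z_r-z_s},$$
where $\partial_s=\partial/\partial z_s$. Thus $\varphi$ vanishes on $b(\Lambda^{q+1}W_+)$ if and only if $g$ satisfies the functional equation
$$\sum_{r=0}^q(-1)^r\sum_{s\ne r}\left(\frac{z_s\partial_sg_r}{z_r-z_s}+\frac{(z_r+z_s)\,g_r}{(z_r-z_s)^2}\right)=0.\tag{2.1}$$

Let $\psi_0$ be the character of $L_0$ given by the coefficient of $e_0$.

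**Proposition 2.2.** *Let $\varepsilon\in\{0,1\}$, and put*
$$g=(z_1\cdots z_q)^\varepsilon\prod_{r<s}(z_r-z_s)^3,\qquad\Delta=\frac{3q^2-q}2+\varepsilon q.$$
*Then the numbers $c(i_1,\dots,i_q)$ are integers, and they vanish unless $i_1+\dots+i_q=\Delta$. Moreover:*

(i) *If $q\ge2$, then $\sum_{i+j=m}(j-i)\,c(i,j,i_3,\dots,i_q)=0$ for all $m,i_3,\dots,i_q$.*

(ii) *The form $\varphi$ vanishes on $b(\Lambda^{q+1}L_0)$, where $b$ is taken with the character $-\Delta\psi_0$.*

*Proof.* The first assertion is a count of degrees. Statement (i) says that $(z_2\partial_2-z_1\partial_1)(z_1\cdots z_qg)$ vanishes at $z_1=z_2$. This holds because $(z_1-z_2)^3$ divides $g$.

For (ii), we first verify (2.1). Fix $r$, put $y_s=(z_r-z_s)^{-1}$ for $s\ne r$, and set
$$S_1=\sum_sy_s,\qquad S_2=2\sum_sy_s^2+3\sum_{s<k}y_sy_k.$$
We have
$$\frac{z_s\partial_sg_r}{g_r}=\varepsilon+3\sum_{k\ne r,s}\frac{z_s}{z_s-z_k},\qquad\frac{z_sy_s-z_ky_k}{z_s-z_k}=z_ry_sy_k,\qquad(z_r+z_s)y_s^2=2z_ry_s^2-y_s.$$
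So the inner sum in (2.1) equals $g_r\cdot\bigl(z_rS_2+(\varepsilon-1)S_1\bigr)$.

Let $P(z)=\prod_{s=0}^q(z-z_s)$ and $G=(z_0\cdots z_q)^\varepsilon\prod_{0\le s<k\le q}(z_s-z_k)^3$. Then
$$(-1)^rg_r=\frac{G}{z_r^\varepsilon P'(z_r)^3},\qquad\frac1{P(z_r+h)^3}=\frac{1-3S_1h+3S_2h^2+\cdots}{h^3P'(z_r)^3}.$$
It follows that the $r$-th term of (2.1) is
$$\frac G3\operatorname{Res}_{z=z_r}\frac{z^{1-\varepsilon}\,dz}{P(z)^3}.$$
The differential has no pole at infinity, so these residues add up to zero. This proves (2.1).

It remains to consider $e_0\wedge\omega$, where $\omega\in\Lambda^qW_+$ has degree $m$. By (1.3), we have $\varphi(b(e_0\wedge\omega))=(\Delta-m)\varphi(\omega)=0$. $\square$

## 3. Families of induced modules over a curve

Let $X$ be a smooth connected projective curve, let $p\in X$, and let $\mathcal O$ be the algebra of regular functions on $X\setminus\{p\}$. Choose a rational function $t$ with a simple pole at $p$. Expansion at $p$ embeds functions in $\mathbb C((t^{-1}))$ and vector fields in $\mathbb C((t^{-1}))\partial_t$. We filter both by the degree of the leading term, with $\deg t=1$ and $\deg e_i=i$.

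Fix a non-zero vector field $\xi_0$ that is regular on $X\setminus\{p\}$ and has degree at least $1$. In this section
$$\mathfrak g=\mathcal O\xi_0,\qquad U=U(\mathfrak g).$$
The basic example is $\mathfrak g=W_+$, with $\mathcal O=\mathbb C[t]$ and $\xi_0=e_1$.

Every non-zero element of $\mathfrak g$ has degree at least $1$. By the Riemann–Roch theorem, $\operatorname{gr}\mathcal O$ has finite codimension in $\mathbb C[t]$. Hence $\mathfrak h=\operatorname{gr}\mathfrak g$ is a graded subalgebra of finite codimension in $W_+$. Fix a non-constant $u\in\mathcal O$ with leading term $t^\ell$. Then $t^\ell\mathfrak h\subset\mathfrak h$, and $\mathfrak g$ is a free $\mathbb C[u]$-module of finite rank.

Regard $\mathcal O\otimes\mathfrak g$ as a Lie algebra over the first factor. We write $a(x)$ for an element $a\in\mathcal O$ used as a scalar in this way, and think of $x$ as a moving point. Put
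$$w=u-u(x),\qquad\mathfrak k=w\,(\mathcal O\otimes\mathfrak g).$$
Multiplication by $w$ is injective, so $\mathfrak k$ is a free $\mathcal O$-module. Since $X$ has dimension one,
$$[w\xi,w\eta]=w^2[\xi,\eta].$$
Thus $\mathfrak k$ is a subalgebra. Define an $\mathcal O$-linear map $\chi:\mathfrak k\to\mathcal O$ by
$$\chi(w\xi)=-\Delta\cdot\xi(u)(x),\qquad\xi\in\mathfrak g.$$
It vanishes on $w^2(\mathcal O\otimes\mathfrak g)$, so it is a character. We shall study the induced module
$$M_\Delta=(U\otimes\mathcal O)\otimes_{U_{\mathcal O}(\mathfrak k)}\mathcal O_\chi$$
as a module over $U$ alone.

The quotient $(\mathcal O\otimes\mathfrak g)/\mathfrak k=\mathcal O\otimes_{\mathbb C[u]}\mathfrak g$ is free over $\mathcal O$. By the Poincaré–Birkhoff–Witt theorem, $U\otimes\mathcal O$ is therefore a free right $U_{\mathcal O}(\mathfrak k)$-module, and (1.2) induces a resolution $Q$ of $M_\Delta$. Identifying $\mathfrak k$ with $\mathcal O\otimes\mathfrak g$ by means of $w$, we have
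$$Q_q=U\otimes\mathcal O\otimes\Lambda^q\mathfrak g.$$
These are free $U$-modules of infinite rank. The differential is
$$d(v\otimes a\otimes\omega)=\sum_i(-1)^{i+1}\bigl(v\,(u\xi_i)\otimes a-v\xi_i\otimes au\bigr)\otimes\omega_i+v\otimes b(a\otimes\omega),\tag{3.1}$$
where
$$\begin{aligned}b(a\otimes\omega)={}&\Delta\sum_i(-1)^{i+1}a\,\xi_i(u)\otimes\omega_i\\&+\sum_{i<j}(-1)^{i+j}\bigl(a\otimes u[\xi_i,\xi_j]-au\otimes[\xi_i,\xi_j]\bigr)\wedge\omega_{ij}.\end{aligned}\tag{3.2}$$

Filter $\mathcal O\otimes\Lambda\mathfrak g$ by
$$\deg(a\otimes\xi_1\wedge\dots\wedge\xi_q)=\deg a+\sum_i(\deg\xi_i+\ell).$$
The pieces $F_m$ of this filtration are finite-dimensional and are preserved by $b$. The associated graded complex is
$$K=\operatorname{gr}\mathcal O\otimes\Lambda\mathfrak h,$$
with differential (3.2) in which $u$ is replaced by $t^\ell$. Let $K^{(m)}$ be its part of degree $m$. Finally, put
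$$\mathfrak a=(t^\ell-1)\mathfrak h,\qquad\psi(f\partial_t)=f'(1).$$
Then $\mathfrak a$ is a subalgebra of finite codimension in $W_+$, and $\psi$ is a non-zero character of $\mathfrak a$.

**Lemma 3.1.** *For each $q$ and all sufficiently large $m$, we have $H_q(K^{(m)})\cong H_q(\mathfrak a,-\Delta\psi)$.*

*Proof.* Let $y$ denote multiplication by $t^\ell$ on the factor $\operatorname{gr}\mathcal O$. It is an injective endomorphism of the complex $K$, of degree $\ell$.

The algebra $\operatorname{gr}\mathcal O/(t^\ell)$ is finite-dimensional. Its ideals spanned by the elements of degree at least $j$, for $j\ge0$, give a finite filtration of $K/yK$ by subcomplexes. On the successive quotients, only the terms $a\otimes t^\ell[\xi_i,\xi_j]\wedge\omega_{ij}$ of (3.2) survive. So each non-zero quotient is the standard complex of the Lie algebra $t^\ell\mathfrak h$.

By Lemma 2.1, every homology group of $K/yK$ is finite-dimensional. Hence $y:H_q(K^{(m)})\to H_q(K^{(m+\ell)})$ is bijective for large $m$. For such $m$, the group $H_q(K^{(m)})$ is therefore the homology of the degree $m$ part of
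$$K[y^{-1}]=\mathbb C[t,t^{-1}]\otimes\Lambda\mathfrak h.$$
Setting $t=1$ in the first factor identifies this part with $\Lambda\mathfrak h$. The map $\xi\mapsto(t^\ell-1)\xi$ then carries (3.2) to the differential (1.1) for $\mathfrak a$ and $-\Delta\psi$. $\square$

**Proposition 3.1.** *If $n\ge1$ and $\Delta\notin E_n(\mathfrak a,\psi)$, then the $U$-module $M_\Delta$ is of type $FP_n$.*

*Proof.* Put $F_mQ=U\otimes F_m$, so that $U$ does not contribute to the degree. The first sum in (3.1) strictly lowers the degree, because $\deg\xi_i\ge1$. Thus $F_mQ$ is a subcomplex of finitely generated free $U$-modules, and
$$F_mQ/F_{m-1}Q=U\otimes K^{(m)},$$
with differential $1\otimes b$.

By Lemma 3.1 and Proposition 2.1, there is an $m_0$ such that these quotients have no homology in degrees $q\le n$ when $m>m_0$. Passing to the direct limit gives $H_q(Q/F_{m_0}Q)=0$ for $q\le n$. Hence $H_q(F_{m_0}Q)=H_q(Q)$ for $q<n$, which means that
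$$F_{m_0}Q_n\to\dots\to F_{m_0}Q_0\to M_\Delta\to0$$
is exact. $\square$

**Proposition 3.2.** *If $q\ge1$ and $\Delta=(3q^2\pm q)/2$, then $M_\Delta$ is not of type $FP_q$.*

*Proof.* By (3.1), we have $\operatorname{Tor}^U_q(\mathbb C,M_\Delta)=H_q(\mathfrak k,\chi)$. This is an $\mathcal O$-module. If it were finite-dimensional over $\mathbb C$, it would be torsion. Let $k$ be the fraction field of $\mathcal O$, and put $\mathfrak k_k=w(k\otimes\mathfrak g)$. By (F3), it suffices to prove that $H_q(\mathfrak k_k,\chi)\ne0$.

Consider Taylor expansion at the generic point:
$$T:\mathcal O\to k[[\tau]],\qquad T(a)=\sum_{j\ge0}\frac{\tau^j}{j!}\,\frac{d^ja}{du^j}(x).$$
The formula $\xi\mapsto T(\xi(u))\partial_\tau$ defines a homomorphism of Lie algebras $k\otimes\mathfrak g\to k[[\tau]]\partial_\tau$ over $k$. It turns multiplication by $w$ into multiplication by $\tau$. Writing $e_i=\tau^{i+1}\partial_\tau$, we obtain a homomorphism
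$$\mathfrak k_k\to k\otimes(L_0/L_{\Delta+1})$$
under which $-\Delta\psi_0$ pulls back to $\chi$. The form $\varphi$ of Proposition 2.2 factors through $L_0/L_{\Delta+1}$. Its pull-back $\tilde\varphi$ to $\Lambda^q_k\mathfrak k_k$ vanishes on boundaries, by Proposition 2.2 (ii).

Now put
$$Z=\sum_{i_1,\dots,i_q\ge1}c(i_1,\dots,i_q)\;w^{i_1+1}\xi_0\wedge\dots\wedge w^{i_q+1}\xi_0.$$
The character $\chi$ vanishes on every factor, and
$$[w^{i+1}\xi_0,w^{j+1}\xi_0]=(j-i)\,w^{i+j+1}\xi_0(u)\,\xi_0.$$
Apart from the coefficient $j-i$, the right side depends only on $i+j$. So $bZ=0$, by skew-symmetry and Proposition 2.2 (i).

The image of $w^{i+1}\xi_0$ is $\xi_0(u)(x)\,e_i$ plus terms of higher degree. Since $\varphi$ is supported in degree $\Delta$, we get
$$\tilde\varphi(Z)=\bigl(\xi_0(u)(x)\bigr)^q\sum c(i_1,\dots,i_q)^2\ne0.$$
Thus the cycle $Z$ is not a boundary. $\square$

Given $n\ge0$, choose $q$ so large that $\Delta=(3q^2-q)/2$ lies outside the finite set $E_{n+1}(\mathfrak a,\psi)$. By the two propositions, there is an $m>n$ such that $M_\Delta$ is of type $FP_m$ but not of type $FP_{m+1}$. Applying (F1) a total of $m-n$ times, we arrive at

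**Theorem 3.1.** *For every $n\ge0$, the algebra $U(\mathcal O\xi_0)$ has a module that is of type $FP_n$ but not of type $FP_{n+1}$.*

## 4. Annihilators of Virasoro conformal modules

For $\mathfrak g=W_+$, $\mathcal O=\mathbb C[t]$ and $u=t$, the module $M_\Delta$ can be described explicitly. Let $\mathcal D$ be the algebra of differential operators generated by $t$ and $t^2\partial_t$. It contains $\pi_\Delta(W_+)$. Let $U=U(W_+)$ act on $\mathcal D$ on the left through $\pi_\Delta$, and let $\mathcal O$ act by right multiplication. By (1.4),
$$\pi_\Delta(tf\partial_t)-\pi_\Delta(f\partial_t)\,t=-\Delta f.$$
So $\mathfrak k$ acts on $1\in\mathcal D$ by $\chi$, and we obtain a homomorphism $M_\Delta\to\mathcal D$. It maps the $\mathcal O$-basis $\{e_1^j\}_{j\ge0}$ of $M_\Delta$ to the right $\mathbb C[t]$-basis $\{\pi_\Delta(e_1)^j\}_{j\ge0}$ of $\mathcal D$. Hence $M_\Delta\cong\mathcal D$.

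*Remark 4.1.* The fibre of $M_\Delta$ at a point $x\ne0$ is the space of principal parts at $x$ of densities $f(t)\,dt^{1-\Delta}$. This is the module $M(0,\Delta)$ of [6], moved to the point $x$.

The submodule of $\mathcal D$ generated by $1$ is $\pi_\Delta(U)\cong U/I_\Delta$. The next lemma is contained in [17]; we include the short proof.

**Lemma 4.1.** *If $\Delta\ne0,1$, then $\pi_\Delta(U)$ has finite codimension in $\mathcal D$.*

*Proof.* The leading terms of the operators of order $j$ in $\mathcal D$ span $t^{2j}\mathbb C[t]\partial_t^j$. For $j\ge1$, this space is already spanned by the leading terms of the operators $\pi_\Delta(e_1^{j-1}e_i)$ with $i\ge1$. For $j=0$, a direct computation from (1.4) gives
$$\pi_\Delta(e_{i+2}e_1-2e_{i+1}e_2+e_ie_3)=2\Delta(1-\Delta)\,t^{i+3},\qquad i\ge1.$$
So $\pi_\Delta(U)$ contains $t^4\mathbb C[t]$. $\square$

Let $\Delta\ne0,1$. The module $\mathcal D/\pi_\Delta(U)$ is graded and finite-dimensional, so its composition factors are trivial. By Theorem 1.1 and (F3), it is of type $FP_m$ for all $m$. By (F1) and (F2), the left ideal $I_\Delta$ is then of type $FP_n$ if and only if $M_\Delta$ is of type $FP_{n+1}$.

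In the present case the pair $(\mathfrak a,\psi)$ is that of Example 2.1. Thus $M_\Delta$ is of type $FP_1$ whenever $\Delta\ne0,1,2$. By Proposition 3.2, the module $M_2$ is not of type $FP_1$, and $M_5$ and $M_7$ are not of type $FP_2$. With Lemma 1.1, this yields

**Theorem 4.1.**

(i) *For $\Delta\ne0,1$, the annihilator $I_\Delta$ is finitely generated as a left ideal of $U(W_+)$ if and only if $\Delta\ne2$.*

(ii) *The left ideals $I_5$ and $I_7$ are finitely generated but not finitely presented.*

(iii) *If a Lie algebra $\mathfrak g$ contains $W_+$, then the left ideal $U(\mathfrak g)I_5$ is finitely generated but not finitely presented. In particular, $U(W_+)$, $U(W_1)$, $U(W)$ and $U(\mathrm{Vir})$ are not coherent.*

*Remark 4.2.* The ideals $I_5$ and $I_7$ are graded and defined over $\mathbb Q$. By (F3), statements (ii) and (iii) therefore hold over every field of characteristic zero.

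## 5. Lie algebras of vector fields

To pass beyond algebraic curves, we need a second and more elementary source of incoherence. We use Smith's theorem [18]: if a finitely generated Lie algebra has subexponential growth, then so does its enveloping algebra.

**Lemma 5.1.** *Let $\mathfrak h$ be a Lie algebra of subexponential growth generated by $\xi$ and $\eta$, and let $\mathfrak n$ be the ideal generated by $\eta$. Suppose that the elements $\eta_i=(\operatorname{ad}\xi)^i\eta$, $i\ge0$, are linearly independent modulo $[\mathfrak n,\mathfrak n]$. Then $U=U(\mathfrak h)$ is not coherent.*

*Proof.* Let $\mathfrak n_N$ be the subalgebra generated by $\eta_0,\dots,\eta_N$, and put $J_N=U\mathfrak n_N$. Then $\mathfrak n=\bigcup_N\mathfrak n_N$. Since $\eta_1\notin[\mathfrak n,\mathfrak n]$, we have $\xi\notin\mathfrak n$, so $U/U\mathfrak n=\mathbb C[\xi]$. Hence the left ideal
$$J=\{a\in U:a\xi\in U\eta\}$$
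lies in $U\mathfrak n$.

Suppose that $U$ is coherent. Then $J$ is finitely generated, being the kernel of a map $U\to U/U\eta$. So $J\subset J_{N-1}$ for some $N\ge1$. The relations $\eta_i\xi=\xi\eta_i-\eta_{i+1}$ show that $J_N=U\eta+J_{N-1}\xi$. Therefore right multiplication by $\xi$ induces an injection
$$U/J_{N-1}\to U/J_N.$$
Let $U_m$ be the span of the products of at most $m$ of the elements $\xi,\eta_0,\dots,\eta_N$. Let $\alpha(m)$ and $\beta(m)$ be the dimensions of its images in $U/J_{N-1}$ and $U/J_N$. The injection gives $\alpha(m)\le\beta(m+1)$.

By hypothesis, there is a character of $\mathfrak n$ that equals $1$ on $\eta_N$ and $0$ on $\eta_0,\dots,\eta_{N-1}$. So $\mathfrak n_N$ has a module with basis $v_0,v_1$ on which $\eta_0,\dots,\eta_{N-1}$ act as zero, while $\eta_Nv_0=v_1$ and $\eta_Nv_1=0$. The induced $U$-module is a quotient of $U/J_{N-1}$, and it is an extension of $U/J_N$ by $U/J_N$.

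If $a_1,\dots,a_r\in U_m$ are independent modulo $J_N$, then the $2r$ vectors $a_iv_0$ and $a_i\eta_Nv_0$ of this module are independent. Hence $\alpha(m+1)\ge2\beta(m)$, and so $\beta(m+2)\ge2\beta(m)$. Thus $U$ has exponential growth, contrary to Smith's theorem. $\square$

**Proposition 5.1.** *Let $A$ be a commutative domain over $\mathbb C$ and let $\xi$ be a derivation of $A$. Suppose that $u\in A$ and $v=\xi(u)\ne0$.*

(i) *If $v$ is algebraic over $\mathbb C(u)$, then $U(A\xi)$ is not $n$-coherent for any $n$.*

(ii) *In every case, $U(A\xi)$ is not coherent.*

*Proof.* (i) The field $k=\mathbb C(u,v)$ is stable under $\xi$ and is the function field of a smooth projective curve $X$. Let $\tilde A$ be the normalization of $\mathbb C[u,v]$, and take $f\ne0$ with $f\tilde A\subset\mathbb C[u,v]$. Let $p\in X$ be a pole of $u$. Then $p\notin\operatorname{Spec}\tilde A$, so the algebra $\mathcal O$ of Section 3 lies in $\tilde A$.

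Choose a non-zero $a\in\mathcal O$ such that $\xi_0=af\xi$ is regular on $X\setminus\{p\}$ and has degree at least $1$. Then $\mathcal O\xi_0\subset A\xi$, and we apply Theorem 3.1 and Lemma 1.1.

(ii) By (i), we may assume that $u$ and $v$ are algebraically independent. Let $B=\mathbb C[u,\xi u,\xi^2u,\dots]$. There is a $\gamma\in\mathbb C$ with
$$(u-\gamma)B\cap\mathbb C[v]=0.\tag{5.1}$$
Otherwise $B$ would contain, for every $\gamma\in\mathbb C$, an element $P_\gamma(v)/(u-\gamma)$ with $P_\gamma$ a non-zero polynomial. These elements are linearly independent, whereas $B$ has countable dimension.

Put $w=u-\gamma$, and let $\mathfrak h$ be generated by $w\xi$ and $\eta=w^2\xi$. A bracket of length $m$ in these generators is $\xi$ times a combination of monomials in $w,\xi w,\xi^2w,\dots$. Each monomial has degree at most $2m$ and contains $m-1$ derivatives in all. Since the partition function grows subexponentially, so does $\mathfrak h$.

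For $a\in B$ we have
$$[w\xi,aw^2\xi]=\bigl(avw^2+\xi(a)w^3\bigr)\xi.$$
In the notation of Lemma 5.1, it follows that
$$\mathfrak n\subset w^2B\xi,\qquad[\mathfrak n,\mathfrak n]\subset w^4B\xi,\qquad\eta_i\equiv v^iw^2\xi\pmod{w^3B\xi}.$$
By (5.1), the $\eta_i$ are independent modulo $[\mathfrak n,\mathfrak n]$. Lemmas 5.1 and 1.1 finish the proof. $\square$

Now let $K\supset\mathbb C$ be a field with a derivation $D$ whose field of constants is $\mathbb C$. Let $\mathfrak g\subset KD$ be an infinite-dimensional subalgebra, and put
$$A=\{a\in K:a\mathfrak g\subset\mathfrak g\}.$$
This algebra is stable under $\mathfrak g$, because $\xi(a)\eta=[\xi,a\eta]-a[\xi,\eta]$.

For $\xi_i=f_iD\in\mathfrak g$, we have
$$\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\operatorname{ad}\xi_{\sigma(1)}\operatorname{ad}\xi_{\sigma(2)}\operatorname{ad}\xi_{\sigma(3)}=-2\operatorname{Wr}(f_1,f_2,f_3),$$
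where the right side is multiplication by the Wronskian. It suffices to check this universal identity on exponentials $f_i=e^{\lambda_it}$. There it says that the skew-symmetrization of
$$(D+\lambda_2+\lambda_3-\lambda_1)(D+\lambda_3-\lambda_2)(D-\lambda_3)$$
is $-2\prod_{i<j}(\lambda_j-\lambda_i)$. By degree, the skew-symmetrization is a constant multiple of this product, and its coefficient of $\lambda_2\lambda_3^2$ is $-2$.

So $A$ contains all these Wronskians. If $f_1,f_2$ are independent, the map $f\mapsto\operatorname{Wr}(f_1,f_2,f)$ has a two-dimensional kernel. Hence $A$ is infinite-dimensional and contains a non-constant $u$. For any non-zero $\xi\in\mathfrak g$, we have $\xi(u)\ne0$ and $A\xi\subset\mathfrak g$. By Proposition 5.1 and Lemma 1.1, $U(\mathfrak g)$ is not coherent. When $K$ is the function field of a curve, case (i) of the proposition applies and gives

**Theorem 5.1.** *Let $\mathfrak g$ be an infinite-dimensional Lie algebra of rational vector fields on an irreducible algebraic curve, or any Lie algebra containing one. Then, for every $n\ge0$, the algebra $U(\mathfrak g)$ has a module that is of type $FP_n$ but not of type $FP_{n+1}$.*

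**Theorem 5.2.** *In each of the following cases, $U(\mathfrak g)$ is coherent if and only if $\mathfrak g$ is finite-dimensional.*

(i) *$\mathfrak g$ is a subalgebra of $\mathbb C((t))\partial_t$, or of the meromorphic vector fields on a connected Riemann surface.*

(ii) *$\mathfrak g$ is the Lie algebra of all derivations of a commutative domain over $\mathbb C$.*

(iii) *$\mathfrak g$ is a $\mathbb Z$-graded simple Lie algebra of polynomial growth.*

*Proof.* If $\mathfrak g$ is finite-dimensional, then $U(\mathfrak g)$ is Noetherian. Suppose that $\mathfrak g$ is infinite-dimensional. Case (i) was proved above, and (ii) follows from Proposition 5.1 and Lemma 1.1.

In case (iii), Mathieu's theorem [13] says that $\mathfrak g$ is $W$, an algebra of Cartan type, or a possibly twisted loop algebra. Theorem 4.1 covers $W$ and $W_1$. The remaining cases were treated in [15], and they also follow from the results above. The other Cartan type algebras contain a copy of $W_+$ formed by the fields
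$$f(x_1)\partial_1-f'(x_1)x_2\partial_2,\qquad f\in x_1^2\mathbb C[x_1],$$
where $x_1,x_2$ are conjugate coordinates in the Hamiltonian and contact cases. A loop algebra contains a copy of $\mathfrak{sl}_2\otimes\mathbb C[t]$, and Lemma 5.1 applies to $h\otimes t$ and $e\otimes1$. $\square$

## 6. Lie algebras of formal distributions

We finish with the Lie algebras considered in [6], and use the terminology of that paper. For a finitely generated $\mathbb C[\partial]$-module $M$, put
$$M^c=\mathbb C[t,t^{-1}]\otimes_{\mathbb C[\partial]}M,\qquad v_{[n]}=t^n\otimes v,$$
where $\partial$ acts on Laurent polynomials as $-\partial_t$. If $R$ is a finite Lie conformal algebra and $M$ is a finite $R$-module, then $R^c$ is a Lie algebra. It acts on $M^c$ by
$$a_{[m]}v_{[n]}=\sum_j\binom mj(a_{(j)}v)_{[m+n-j]}.\tag{6.1}$$
Taking $M=R$ shows that finitely generated subalgebras of $R^c$ have at most linear growth.

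The functor $M\mapsto M^c$ is right exact. It takes injections to maps with finite-dimensional kernel, since a non-zero polynomial in $\partial_t$ has a finite-dimensional kernel. For a $\mathbb C[\partial]$-submodule $I\subset R$, we write $\bar I$ for the image of $I^c$ in $R^c$.

We need two results of D'Andrea and Kac [8].

* (a) The algebra $R$ has a largest solvable ideal $N$. The quotient $R/N$ is a direct sum of Virasoro conformal algebras, current conformal algebras of semisimple Lie algebras, and semidirect sums of the two.
* (b) A finite module over a finite solvable conformal algebra has a finite filtration by submodules in which each factor is either trivial or free of rank one with $a_\lambda v=\phi_a(\lambda)v$, where $\phi_a\in\mathbb C[\lambda]$.

**Lemma 6.1.** *Suppose that $U(R^c)$ is coherent. Let $S$ be a subalgebra of $R$, and let $I'\subset I$ be ideals of $S$ with $I/I'$ abelian. Then every element of $S^c$ acts locally finitely on $(I/I')^c$.*

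*Proof.* The module $\bar I/\bar I'$ is the quotient of $(I/I')^c$ by a finite-dimensional submodule. So if the assertion fails, there are $\xi\in\bar S$ and $\eta\in\bar I$ such that the elements $(\operatorname{ad}\xi)^i\eta$ are independent modulo $\bar I'$. Since $[\bar I,\bar I]\subset\bar I'$, this contradicts Lemmas 5.1 and 1.1. $\square$

**Lemma 6.2.** *A $W$-module on which $e_0$, $e_2$ and $e_{-2}$ act locally finitely is trivial.*

*Proof.* Each vector $v$ lies in the finite-dimensional module $\mathbb C[e_0]\mathbb C[e_2]v$ over $\mathbb Ce_0+\mathbb Ce_2$. By Lie's theorem, $e_2$ is therefore locally nilpotent. Expanding $(\operatorname{ad}e_2)^j(e_1)v$ now shows that $e_{2j+1}v=0$ for large $j$. In the same way, $e_{-2j-1}v=0$ for large $j$. These elements generate $W$. $\square$

**Theorem 6.1.** *Let $R$ be a finite Lie conformal algebra. Then $U(R^c)$ is coherent if and only if $R$ is nilpotent.*

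*Proof.* If $R$ is nilpotent, so is $R^c$, and its finitely generated subalgebras are finite-dimensional. Every finitely generated left ideal of $U(R^c)$ is then induced from a Noetherian enveloping algebra, and so is finitely presented.

Conversely, suppose that $U(R^c)$ is coherent. We first show that every solvable subalgebra $S\subset R$ is nilpotent. Use (b) to refine the derived series of $S$. By (6.1), on the module attached to a free factor of rank one, $a_{[m]}$ acts as multiplication by $\phi_a(\partial_t)t^m$. If $\phi_a\ne0$, this function is non-constant for large $m$, which contradicts Lemma 6.1. Hence all factors are trivial, and $S$ is nilpotent.

In particular, $N$ is nilpotent. Also, $R/N$ does not contain the current conformal algebra of $\mathfrak{sl}_2$, since the preimage of the currents of a Borel subalgebra would be solvable but not nilpotent.

Suppose that $R\ne N$. By (a), there is then a subalgebra $S\supset N$ such that $S/N$ is the Virasoro conformal algebra. Since $W$ is simple, $\bar S/\bar N\cong W$. Each factor $M$ of the lower central series of $N$ is an $S/N$-module, and $W$ acts trivially on $M^c$ by Lemmas 6.1 and 6.2. Thus $\bar S$ is obtained from $W$ by finitely many central extensions.

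Every central extension of $W_1$ splits, because $H_2(W_1)=0$. Indeed, the homology is concentrated in $e_0$-weight zero, and the $2$-chains of that weight are the multiples of $e_{-1}\wedge e_1$, which is not a cycle. So $W_1$ lifts to a subalgebra of $\bar S\subset R^c$, contradicting Theorem 4.1. Hence $R=N$, and $R$ is nilpotent. $\square$

## REFERENCES

1. Bakalov, B.; Kac, V. G.; Voronov, A. A.: Cohomology of conformal algebras, Comm. Math. Phys. **200** (1999), pp. 561–598.
2. Bieri, R.: Homological dimension of discrete groups. London: Queen Mary College Mathematics Notes 1976.
3. Bieri, R.; Renz, B.: Valuations on free resolutions and higher geometric invariants of groups, Comment. Math. Helv. **63** (1988), pp. 464–497.
4. Bieri, R.; Strebel, R.: Almost finitely presented soluble groups, Comment. Math. Helv. **53** (1978), pp. 258–278.
5. Buzaglo, L.; Ingalls, C.: Lie subalgebras of vector fields on curves, arXiv:2606.21748.
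6. Cheng, S.-J.; Kac, V. G.; Wakimoto, M.: Extensions of conformal modules. In: Topological field theory, primitive forms and related topics, Progr. Math. **160**, Boston: Birkhäuser 1998, pp. 79–129.
7. Conley, C. H.; Martin, C.: Annihilators of tensor density modules, J. Algebra **312** (2007), pp. 495–526.
8. D'Andrea, A.; Kac, V. G.: Structure theory of finite conformal algebras, Selecta Math. **4** (1998), pp. 377–418.
9. Feigin, B. L.; Fuchs, D. B.: Homology of the Lie algebra of vector fields on the line, Funct. Anal. Appl. **14** (1980), pp. 201–212.
10. Fuchs, D. B.: Cohomology of infinite-dimensional Lie algebras. New York: Consultants Bureau 1986.
11. Gelfand, I. M.; Feigin, B. L.; Fuchs, D. B.: Cohomology of infinite-dimensional Lie algebras and Laplace operators, Funct. Anal. Appl. **12** (1978), pp. 243–247.
12. Goncharova, L. V.: The cohomologies of Lie algebras of formal vector fields on the line, Funct. Anal. Appl. **7** (1973), pp. 91–97.
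13. Mathieu, O.: Classification of simple graded Lie algebras of finite growth, Invent. Math. **108** (1992), pp. 455–519.
14. Razmyslov, Yu. P.: Identities of algebras and their representations. Providence: AMS 1994.
15. Sierra, S. J.; Timmins, J.: On coherence of enveloping algebras of infinite-dimensional Lie algebras, arXiv:2611.27824.
16. Sierra, S. J.; Walton, C.: The universal enveloping algebra of the Witt algebra is not noetherian, Adv. Math. **262** (2014), pp. 239–260.
17. Sierra, S. J.; Walton, C.: Maps from the enveloping algebra of the positive Witt algebra to regular algebras, Pacific J. Math. **284** (2016), pp. 475–509.
18. Smith, M. K.: Universal enveloping algebras with subexponential but not polynomially bounded growth, Proc. Amer. Math. Soc. **60** (1976), pp. 22–24.
19. Wasserman, A.: A derivation HNN construction for Lie algebras, Israel J. Math. **106** (1998), pp. 79–92.
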